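\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal H}
\newcommand{\HK}{\mathcal K}
\newcommand{\HB}{\mathcal B}
\newcommand{\HS}{\mathcal S}
\newcommand{\Fock}{\mathcal F^2_d}
\newcommand{\B}{\mathbb B}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theoA}{Theorem A}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Free outer factors, Sarason functions, and optimal factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
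\subjclass[2020]{Primary: 46E22; Secondary: 47A68, 47B32}
\keywords{Complete Pick space, inner-outer factorization, Sarason function}

\begin{abstract}
Aleman, Hartz, McCarthy and Richter proved that every non-zero function $f$ in a normalized complete Pick space $\HH$ is, in a unique way, the product of a subinner multiplier and a free outer function. We strengthen this theorem in two directions. First, in every such space the free outer factor is determined by the values of the Sarason function of $f$ on any set of uniqueness, and it can be computed from the Sarason function by explicit limits. This rests on the weak*-density of the span of the reproducing kernels in the multiplier algebra, which answers a question of those authors. Second, we let $f$ belong to another Banach function space. We find the least possible norm of the factor in $\HH$ and show that the optimal free outer factorization is unique. In a Hilbert function space this norm equals $\|f\|$ for all $f$ if and only if the multipliers of $\HH$ act contractively.
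\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout this paper $\HH$ is a separable Hilbert function space on a set $X$ with a complete Pick kernel normalized at $z_0\in X$. Thus
\[
k_w(z)=\frac1{1-\la u(z),u(w)\ra},\qquad u=(u_1,u_2,\dots):X\to\B_d,\quad u(z_0)=0,
\]
where $1\le d\le\infty$ and $\B_d$ is the open unit ball of $\mathbb C^d$ or $\ell^2$. The Hardy space $H^2$, the Dirichlet space and the Drury-Arveson space $H^2_d$ are of this kind, and so are their restrictions to sets containing the origin. The multiplier algebra $\Mult(\HH)$ carries the norm and the weak*-topology that it inherits from $B(\HH)$ through $\psi\mapsto M_\psi$. Each $f\in\HH$ defines a weak*-continuous functional on it by
\[
P_f(\psi)=\la\psi f,f\ra .
\]

Building on work of Arias-Popescu and Davidson-Pitts \cite{AP,DP}, Jury and Martin \cite{JM1,JM2} wrote every $f\in\HH$ as a contractive multiplier times a cyclic function of the same norm as $f$. Aleman, Hartz, McCarthy and Richter \cite{AHMR} found the condition that makes this factorization unique.

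\begin{definition}[\cite{AHMR}]
A non-zero $h\in\HH$ is \emph{free outer} if $|g(z_0)|\le|h(z_0)|$ whenever $P_g=P_h$. We call $(\varphi,h)$ a \emph{subinner/free outer pair} if $\varphi$ is a contractive multiplier, $h$ is free outer, $h(z_0)>0$, and $\|\varphi h\|=\|h\|$.
\end{definition}

\begin{theoA}[{\cite[Theorems 1.4, 1.5, 6.3]{AHMR}}]
Each non-zero $f\in\HH$ equals $\varphi h$ for exactly one subinner/free outer pair $(\varphi,h)$. Two non-zero functions $f,g$ have the same free outer factor $h$ if and only if $P_f=P_g$. Free outer functions are cyclic, and in particular they have no zeros.
\end{theoA}

To identify $h$ in this way one must test $f$ against all multipliers. In $H^2$ the outer factor is already determined by the Herglotz integral of $|f|^2$. The counterpart of that integral in $\HH$ is the \emph{Sarason function}
\[
V_f(z)=2\la f,k_zf\ra-\|f\|^2,\qquad z\in X .
\]
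In \cite[Theorems 1.12 and 1.14]{AHMR} it is shown that $V_f=V_g$ implies $P_f=P_g$ in three situations: when $f$ and $g$ are multipliers, when $X=\B_d$ and $k_w(z)=\sum a_\alpha z^\alpha\overline w^\alpha$ with all $a_\alpha>0$, and when $\HH$ is the restriction of $H^2$ to a Blaschke sequence. The general case is left open there.

Our first theorem removes all such hypotheses and says exactly how much of $V_f$ is needed. A set $Y\subseteq X$ is a \emph{set of uniqueness} if no non-zero function in $\HH$ vanishes on $Y$.

\begin{theorem}\label{main}
Let $Y$ be a set of uniqueness and let $f\in\HH\setminus\{0\}$. Then the extremal problem
\begin{equation}\label{extremal}
\sup\{\Re g(z_0): g\in\HH,\ V_g=V_f\text{ on }Y\}
\end{equation}
has a unique solution $h$, and $h$ is the free outer factor of $f$. The functions that compete in \eqref{extremal} are precisely the products $\psi h$ for which $(\psi,h)$ is a subinner/free outer pair.

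If $Y$ is not a set of uniqueness, then there are two functions with different free outer factors whose Sarason functions agree on $Y$.
\end{theorem}

Taking $Y=X$, we see that in every normalized complete Pick space two functions have the same free outer factor if and only if they have the same Sarason function.

Theorem \ref{main} follows from an approximation theorem. Every $k_z$ is a multiplier, and we write $\HS_Y$ for the linear span of $\{k_y:y\in Y\}$. Question 1.13 of \cite{AHMR} asks whether $\HS_X$ is always weak*-dense in $\Mult(\HH)$. The answer is yes. Two successive sequential limits always suffice, while one may not.

\begin{theorem}\label{density}
{\rm(a)} If $Y$ is a set of uniqueness, then every $\psi\in\Mult(\HH)$ is an iterated weak*-limit $\psi=\lim_m\lim_n\xi_{m,n}$ with $\xi_{m,n}\in\HS_Y$. In particular, $\HS_Y$ is weak*-dense in $\Mult(\HH)$.

{\rm(b)} There is a normalized complete Pick space in which some multiplier is not the weak*-limit of any sequence in $\HS_X$.
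\end{theorem}

The closest density result known to us is the theorem of Jury and Martin \cite{JM3} that $\HS_X$ is a core for the adjoint of every closed, densely defined multiplier. The difficulty in our setting is that $V_f$ need not belong to $\HH$, so it cannot be paired with a multiplier. We work instead with the bounded functions $1/(1+tV_f)$. This truncation is suggested by Aleksandrov's theory of the $A$-integral \cite{Alek}.

The same truncation leads to a construction of the two factors. For a word $w=w_1\cdots w_n$ in the letters $1,\dots,d$ put $|w|=n$ and $u^w=u_{w_1}\cdots u_{w_n}$, with $u^\emptyset=1$. A \emph{polynomial in $u$} is a finite linear combination of the $u^w$. Let $W_n$ be the finite set of words of length at most $n$ in the letters $1,\dots,\min(n,d)$.

\begin{theorem}\label{formula}
Let $f=\varphi h$ be the subinner/free outer factorization of $f\in\HH\setminus\{0\}$.

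{\rm(a)} The numbers $c_w=\la f,u^wf\ra$ are given by
\[
c_w=\frac12\lim_{t\to0^+}\Big\la\frac{V_f+V_f(z_0)}{1+tV_f},\,u^w\Big\ra .
\]

{\rm(b)} Let $T(w,v)$ be $c_y$ if $w=vy$, $\overline{c_y}$ if $v=wy$, and $0$ otherwise. For each $n$ the linear system
\[
\sum_{v\in W_n}T(w,v)a_v=\delta_{w,\emptyset},\qquad w\in W_n,
\]
has a unique solution, and $a_\emptyset>0$. If $q_n=a_\emptyset^{-1/2}\sum_{v\in W_n}a_vu^v$, then $q_n\to1/h$ pointwise on $X$ and $q_nf\to\varphi$ in the norm of $\HH$.
\end{theorem}

Part (b) is Szeg\H o's classical method, in the form that it takes for Toeplitz kernels on a free semigroup; compare \cite{CJ,Pop}. The new ingredient is the inversion formula (a).

We turn to the second direction, in which $f$ need not lie in $\HH$. By \cite[Theorem 1.10]{AHMR}, the factorization extends to the functions in a Hilbert function space with kernel $\ell$, provided that $\ell/k$ is positive definite. This hypothesis amounts to a completely contractive inclusion of the multiplier algebras; see \cite{CH}. We will remove it.

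By a \emph{Banach function space} we mean a Banach space $\HB$ of complex functions on $X$ with bounded point evaluations whose closed unit ball is closed under pointwise convergence. All Hilbert function spaces qualify, as do the Hardy and Bergman spaces with exponent $p\ge1$. Call $(\psi_1,\dots,\psi_n)$ a \emph{contractive column} if $\sum_j\|\psi_jg\|^2\le\|g\|^2$ for all $g\in\HH$. For $f\in\HB$ define
\[
\gamma(f)=\sup\Big\{\Big(\sum_j\|\psi_jf\|_\HB^2\Big)^{1/2}:(\psi_1,\dots,\psi_n)\text{ is a contractive column}\Big\},
\]
where $\gamma(f)=\infty$ if $\psi f\notin\HB$ for some $\psi\in\Mult(\HH)$. Clearly $\gamma(f)\ge\|f\|_\HB$. If $f=\varphi h$ with $h\in\HH$ and $\varphi$ a contractive multiplier from $\HH$ to $\HB$, then
\begin{equation}\label{lower}
\gamma(f)\le\|h\| .
\end{equation}
This obvious lower bound for $\|h\|$ is always attained.

\begin{theorem}\label{optimal}
Let $\HB$ be a Banach function space on $X$, and let $f\in\HB\setminus\{0\}$ with $\gamma(f)<\infty$. Then there is exactly one factorization $f=\varphi h$ such that
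\begin{enumerate}
\item[(i)] $\varphi$ is a contractive multiplier from $\HH$ to $\HB$,
\item[(ii)] $h\in\HH$ is free outer with $h(z_0)>0$,
\item[(iii)] $\|h\|=\gamma(f)$.
\end{enumerate}
\end{theorem}

If $\HB=\HH$, or if $\HB$ has a kernel $\ell$ with $\ell/k$ positive definite, then $\gamma(f)=\|f\|$ and we recover Theorems 1.4 and 1.10 of \cite{AHMR}. Our proof uses Theorem A. The quantity $\gamma(f)$ is modelled on the $2$-summing norm, and the existence statement is an analogue of the factorization theorems of Pietsch and Maurey \cite{Maurey,Pietsch}.

For Hilbert spaces one does not need columns to decide whether the factorization preserves norms.

\begin{theorem}\label{hilbert}
For a Hilbert function space $\HK$ on $X$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\Mult(\HH)\subseteq\Mult(\HK)$ contractively,
\item[(b)] $\gamma(f)=\|f\|_\HK$ for all $f\in\HK$,
\item[(c)] every $f\in\HK\setminus\{0\}$ has a unique factorization $f=\varphi h$ in which $\varphi$ is a contractive multiplier from $\HH$ to $\HK$, $h$ is free outer, $h(z_0)>0$, and $\|h\|=\|f\|_\HK$.
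\end{enumerate}
In this case $V_h(z)=2\la f,k_zf\ra_\HK-\|f\|^2_\HK$, and so $h$ is determined by this function as in Theorems \ref{main} and \ref{formula}.
\end{theorem}

Condition (a) is much weaker than the positivity of $\ell/k$. In Example \ref{DAexample} it holds for a space that has no equivalent norm with $\ell/k$ positive definite. It is also essential that $\HK$ be a Hilbert space: for $\HH=H^2$ and $\HB=H^\infty$ the multipliers act contractively, but there is no non-zero multiplier from $\HH$ to $\HB$.

As an application we consider the weak product $\HH\odot\HH$, normed by $\|F\|_\odot=\inf\{\sum\|f_n\|\|g_n\|:F=\sum f_ng_n\}$. By \cite[Theorem 1.11]{AHMR}, every non-zero $F\in\HH\odot\HH$ equals $\psi g^2$ for some subinner/free outer pair $(\psi,g)$ with $\|g\|^2=\|F\|_\odot$.

\begin{corollary}
The pair $(\psi,g)$ is uniquely determined by $F$.
\end{corollary}

\begin{proof}
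The unit ball of $\HH\odot\HH$ consists of the products of two elements of the unit ball of $\HH$, so it is pointwise compact. Now $\varphi=\psi g/\|g\|$ is a contractive multiplier from $\HH$ to $\HH\odot\HH$, the function $h=\|g\|g$ is free outer, and $F=\varphi h$. Since $\|h\|=\|F\|_\odot\le\gamma(F)\le\|h\|$, Theorem \ref{optimal} shows that $F$ determines $h$, and hence $g$ and $\psi$.
\end{proof}

The paper is arranged as follows. Section \ref{SecFock} recalls the needed facts about the free Fock space and uses them to prove an estimate for polynomials in $u$. Section \ref{SecSarason} contains the basic inequality for truncated Sarason functions. From these two estimates we derive Theorems \ref{density}(a) and \ref{main} in Section \ref{SecApprox}, and Theorem \ref{formula} in Section \ref{SecFormula}. Theorems \ref{optimal} and \ref{hilbert} are proved in Section \ref{SecOptimal}. Section \ref{SecExamples} presents two examples, the first of which proves Theorem \ref{density}(b).

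\section{The free Fock space}\label{SecFock}

We begin with two elementary remarks. A bounded sequence in $\Mult(\HH)$ converges weak* if and only if it converges pointwise. Next, let $\varphi$ be a contractive multiplier from $\HH$ into a Hilbert function space $\HK$, and let $f=\varphi h$ with $\|f\|_\HK=\|h\|$. Then $M_\varphi^*M_\varphi h=h$, and therefore
\begin{equation}\label{samestate}
\la\psi f,f\ra_\HK=\la\psi h,M_\varphi^*M_\varphi h\ra=P_h(\psi),\qquad\psi\in\Mult(\HH).
\end{equation}

The free Fock space $\Fock$ consists of the power series $F=\sum_w\hat F(w)x^w$ in $d$ non-commuting variables with square summable coefficients. Write $L_GF=GF$ and $R_GF=FG$. The operators $R_i=R_{x_i}$ are isometries with orthogonal ranges, and so are the $L_{x_i}$. We call $G$ a right multiplier if $R_G$ is bounded. We will use the following known facts.

\begin{enumerate}
\item[(F1)] There is an isometry $U:\HH\to\Fock$ with $U1=1$ and $U^*F=F\circ u=\sum_w\hat F(w)u^w$. It satisfies $U^*L_{x^w}=M_{u^w}U^*$, and $U^*R_G=M_{G\circ u}U^*$ for every right multiplier $G$. Every $\psi\in\Mult(\HH)$ equals $G\circ u$ for a right multiplier $G$ with $\|R_G\|=\|M_\psi\|$. See \cite[Sections 2 and 6]{AHMR}.

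\item[(F2)] For every right multiplier $G$ there is a sequence of free polynomials $G_n$ such that $R_{G_n}\to R_G$ weak*; see \cite[Lemma 2.3]{AHMR} and its proof. With (F1), it follows that every $\psi\in\Mult(\HH)$ is the weak*-limit of a sequence of polynomials in $u$.

\item[(F3)] If $h\in\HH$ is free outer, then the vectors $x^wUh$ span a dense subspace of $\Fock$ \cite[Theorem 5.3 and Lemma 6.1]{AHMR}.

\item[(F4)] If $h$ is free outer and $P_{g_1}+\dots+P_{g_n}=P_h$, then there is a contractive column $(\psi_1,\dots,\psi_n)$ with $g_j=\psi_jh$. This is \cite[Theorem 12.1]{AHMR}, together with the uniqueness argument in its proof.
\end{enumerate}

\begin{lemma}\label{polyLemma}
For every polynomial $p$ in $u$ there is a constant $C_p$ such that
\[
\Re\la(1-m)p,p\ra\le C_p\Re(1-m(z_0))
\]
for all contractive multipliers $m$ of $\HH$.
\end{lemma}

\begin{proof}
Call $\theta\in\Fock$ wandering if $\la\theta x^v,\theta\ra=0$ for every non-empty word $v$. If $\theta$ is wandering, then so is $R_i\theta$, because
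\[
\la\theta x_ix^vx_j,\theta x_i\ra=\delta_{ij}\la\theta x_ix^v,\theta\ra=0
\]
for all words $v$ and letters $j$.

The subspace $\mathcal M=\ker U^*$ is invariant under every $R_j$. Given $g\in\HH$, we can write
\[
R_iUg=U(u_ig)+\theta,\qquad\theta\in\mathcal M,\quad\|\theta\|\le\|g\| .
\]
For $\zeta\in\mathcal M$ we have $\la R_j\zeta,\theta\ra=\la R_j\zeta,R_iUg\ra=\delta_{ij}\la\zeta,Ug\ra=0$. Taking $\zeta=\theta x^v$ shows that $\theta$ is wandering. Since $U1=1$ and $\|u^w\|\le1$, it follows by induction that $Uu^w$ is a sum of $|w|+1$ wandering vectors of norm at most $1$.

Now choose a right multiplier $G$ with $G\circ u=m$ and $\|R_G\|\le1$. Then
\[
|F|_G=\big(\Re\la(I-R_G)F,F\ra\big)^{1/2}
\]
is a seminorm on $\Fock$, and $|Up|_G^2=\Re\la(1-m)p,p\ra$ by (F1). If $\theta$ is wandering, then $\la R_G\theta,\theta\ra=\hat G(\emptyset)\|\theta\|^2$. Indeed, this is clear for free polynomials $G$, and it follows in general from (F2). As $\hat G(\emptyset)=m(z_0)$, we obtain $|\theta|_G^2=\|\theta\|^2\Re(1-m(z_0))$. By the triangle inequality, the lemma holds for $p=\sum a_wu^w$ with $C_p=\big(\sum|a_w|(|w|+1)\big)^2$.
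\end{proof}

\section{The Sarason function}\label{SecSarason}

Our starting point is \cite[Lemma 3.2]{AHMRfact}. It states that for every $f\in\HH$ the function
\[
(z,w)\mapsto\la f,k_zf\ra+\la k_wf,f\ra-\|f\|^2-\frac{\la k_wf,k_zf\ra}{k_w(z)}
\]
is positive definite. Multiply it by $k_w(z)$ and apply the Schur product theorem. Since $f$ is arbitrary, we obtain for $\xi=\sum_jc_jk_{z_j}$ the operator inequality
\[
M_\xi^*M_\xi\le\sum_{i,j}\overline{c_i}c_j\,k_{z_j}(z_i)\big(M_{k_{z_i}}^*+M_{k_{z_j}}-I\big).
\]

We will need to apply functionals to this inequality that may not be weak*-continuous. If $\rho$ is any positive linear functional on $B(\HH)$, we set
\[
V_\rho(z)=2\rho(M_{k_z}^*)-\rho(I).
\]
For $\rho(A)=\la Af,f\ra$ this is $V_f$. In general we have
\begin{equation}\label{sarasonIneq}
0\le\rho(M_\xi^*M_\xi)\le\frac12\sum_{i,j}\overline{c_i}c_j\big(V_\rho(z_i)+\overline{V_\rho(z_j)}\big)k_{z_j}(z_i),
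\end{equation}
and in particular $\Re V_\rho\ge0$.

\begin{lemma}\label{truncation}
Let $\rho$ be a positive linear functional on $B(\HH)$, let $t>0$, and set $m_t=1/(1+tV_\rho)$. Then $m_t$ is a contractive multiplier. If $\eta\in\HS_X$ and $\xi=M_{m_t}^*\eta$, then
\begin{equation}\label{key}
t\rho(M_\xi^*M_\xi)+\|\eta-\xi\|^2\le\Re\la(1-m_t)\eta,\eta\ra .
\end{equation}
Moreover, every polynomial $p$ in $u$ satisfies
\begin{equation}\label{keypoly}
\Re\la(1-m_t)p,p\ra\le C_p\,t\rho(I).
\end{equation}
\end{lemma}

\begin{proof}
Write $m=m_t$. We have the identity
\begin{equation}\label{cayley}
m(z)+\overline{m(w)}-2m(z)\overline{m(w)}=t\,m(z)\overline{m(w)}\big(V_\rho(z)+\overline{V_\rho(w)}\big).
\end{equation}
By \eqref{sarasonIneq}, the product of the right side with $k_w(z)$ is positive definite. Twice the left side equals $1-(2m(z)-1)\overline{(2m(w)-1)}$. Hence $2m-1$ is a contractive multiplier, and so is $m$.

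If $\eta=\sum_jc_jk_{z_j}$, then $\xi=\sum_jc_j\overline{m(z_j)}k_{z_j}$. By \eqref{sarasonIneq} and \eqref{cayley},
\begin{align*}
t\rho(M_\xi^*M_\xi)&\le\frac12\sum_{i,j}\overline{c_i}c_j\big(m(z_i)+\overline{m(z_j)}-2m(z_i)\overline{m(z_j)}\big)k_{z_j}(z_i)\\
&=\Re\la\xi,\eta\ra-\|\xi\|^2 .
\end{align*}
Adding $\|\eta-\xi\|^2$ turns the right side into $\|\eta\|^2-\Re\la\xi,\eta\ra$, which proves \eqref{key}. Finally, $V_\rho(z_0)=\rho(I)$ gives $0\le1-m(z_0)\le t\rho(I)$, so \eqref{keypoly} follows from Lemma \ref{polyLemma}.
\end{proof}

\section{Approximation by reproducing kernels}\label{SecApprox}

\begin{prop}\label{bounded}
Let $Y$ be a set of uniqueness, let $p$ be a polynomial in $u$, and let $r>C_p$ and $\varepsilon>0$. Then there is $\xi\in\HS_Y$ with $\|\xi-p\|<\varepsilon$ and $\|M_\xi\|^2<r$.
\end{prop}

\begin{proof}
The space $\HS_Y$ is dense in $\HH$, so the convex set
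\[
\mathcal C=\{\xi\in\HS_Y:\|\xi-p\|<\varepsilon\}
\]
is not empty. Suppose that $\|M_\xi\|^2\ge r$ for all $\xi\in\mathcal C$. Let $\mathcal A$ be the set of self-adjoint operators $A$ such that $A\ge M_\xi^*M_\xi$ for some $\xi\in\mathcal C$. This set is convex, because $\xi\mapsto\|\xi f\|^2$ is convex for each $f$. It does not meet the open ball of radius $r$ in the real Banach space of self-adjoint operators.

By the Hahn-Banach theorem there is a real linear functional $\rho$ of norm $1$ on that space with $\rho\ge r$ on $\mathcal A$. Since $\mathcal A$ is stable under the addition of positive operators, $\rho$ is positive, and hence $\rho(I)=1$. Thus $\rho$ extends to a state on $B(\HH)$ such that
\begin{equation}\label{separated}
\rho(M_\xi^*M_\xi)\ge r\qquad\text{for all }\xi\in\mathcal C .
\end{equation}

Fix $t>0$ with $tr<\varepsilon^2/4$, and let $m_t=1/(1+tV_\rho)$. By \eqref{keypoly} we have $\Re\la(1-m_t)p,p\ra<tr$. We can therefore choose $\eta\in\HS_Y$ with
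\[
\|\eta-p\|<\varepsilon/2\qquad\text{and}\qquad\Re\la(1-m_t)\eta,\eta\ra<tr .
\]
Reproducing kernels are eigenvectors of $M_{m_t}^*$, so $\xi=M_{m_t}^*\eta$ belongs to $\HS_Y$. Now \eqref{key} gives both $\|\eta-\xi\|<\varepsilon/2$ and $\rho(M_\xi^*M_\xi)<r$. The first inequality shows that $\xi\in\mathcal C$, and then the second contradicts \eqref{separated}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{density}(a)]
By Proposition \ref{bounded}, each polynomial in $u$ is the pointwise limit of a sequence in $\HS_Y$ that is bounded in multiplier norm. Such a sequence converges weak*. By (F2), each multiplier is the weak*-limit of a sequence of polynomials in $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Y$ be a set of uniqueness, and let $h$ be the free outer factor of $f$. Suppose that $V_g=V_f$ on $Y$. By Lemma \ref{truncation}, the function $1/(1+V_g)-1/(1+V_f)$ belongs to $\HH$. It vanishes on $Y$, so $V_g=V_f$ on all of $X$. Evaluating at $z_0$ gives $\|g\|=\|f\|$, and hence $P_g(k_z)=P_f(k_z)$ for all $z\in X$. Theorem \ref{density}(a) now implies that $P_g=P_f$. By Theorem A, $g=\psi h$ for a subinner/free outer pair $(\psi,h)$. Conversely, every such product satisfies $P_{\psi h}=P_h=P_f$ by \eqref{samestate}, so it competes in \eqref{extremal}.

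For a competitor $g=\psi h$ we have $\Re g(z_0)=h(z_0)\Re\psi(z_0)\le h(z_0)$. Equality means that $\la\psi,1\ra=\psi(z_0)=1$, and since $\|\psi\|_\HH\le1=\|1\|_\HH$, this forces $\psi=1$. Thus $h$ is the only solution.

If $Y$ is not a set of uniqueness, choose $e\in\HH$ vanishing on $Y$, with $0<\|e\|<1$ and $e(z_0)$ real. Then
\[
V_{1+e}(z)-V_{1-e}(z)=4\la e,k_z\ra+4\la1,k_ze\ra-4\Re e(z_0)=4e(z).
\]
The two Sarason functions agree on $Y$ but not on $X$. Hence $P_{1+e}\ne P_{1-e}$, and the free outer factors of $1+e$ and $1-e$ are different.
\end{proof}

\section{Computing the factors}\label{SecFormula}

\begin{proof}[Proof of Theorem \ref{formula}]
(a) Let $m_t=1/(1+tV_f)$, and for $\eta\in\HS_X$ put $J_t\eta=(M_{m_t}^*\eta)f$. Inequality \eqref{key} with $\rho(A)=\la Af,f\ra$ reads
\begin{equation}\label{Jt}
t\|J_t\eta\|^2+\|\eta-M_{m_t}^*\eta\|^2\le\Re\la(1-m_t)\eta,\eta\ra .
\end{equation}
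Hence $J_t$ extends to a bounded operator on $\HH$. Since norm convergence implies pointwise convergence, both the formula for $J_t\eta$ and \eqref{Jt} hold for all $\eta\in\HH$. Furthermore,
\[
(J_t^*f)(z)=\la f,J_tk_z\ra=m_t(z)\la f,k_zf\ra=\frac12\,\frac{V_f(z)+V_f(z_0)}{1+tV_f(z)} .
\]

Let $p=u^w$. From \eqref{Jt} and \eqref{keypoly} we get
\[
\|J_tp\|^2\le C_p\|f\|^2\qquad\text{and}\qquad\|p-M_{m_t}^*p\|^2\le C_p\,t\|f\|^2 .
\]
So as $t\to0^+$ the functions $J_tp$ stay bounded in $\HH$ and converge pointwise to $pf$. They therefore converge weakly, and $\la J_t^*f,p\ra=\la f,J_tp\ra\to\la f,pf\ra=c_w$.

(b) Let $H=Uh$. By (F1) and \eqref{samestate} we have $\la H,x^yH\ra=\la h,u^yh\ra=c_y$. The $L_{x_i}$ are isometries with orthogonal ranges, and hence
\[
\la x^vH,x^wH\ra=T(w,v).
\]
The constant term of $H$ is $h(z_0)>0$, so a comparison of the terms of lowest degree shows that the vectors $x^vH$ are linearly independent. The matrix of the system is therefore strictly positive. This gives the unique solvability and $a_\emptyset>0$.

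Put $G_n=h(z_0)\sum_{v\in W_n}a_vx^vH$. For $w\in W_n$,
\[
\la G_n,x^wH\ra=h(z_0)\delta_{w,\emptyset}=\la1,x^wH\ra .
\]
Thus $G_n$ is the orthogonal projection of $1$ onto the span of $\{x^wH:w\in W_n\}$, and $G_n\to1$ by (F3). Applying $U^*$, we find that $h(z_0)a_\emptyset^{1/2}q_nh\to1$ in $\HH$. Evaluation at $z_0$ shows that $h(z_0)^2a_\emptyset\to1$. Consequently $q_nh\to1$ in $\HH$. This implies that $q_n\to1/h$ pointwise and that $q_nf=\varphi q_nh\to\varphi$ in $\HH$.
\end{proof}

\section{Optimal factorizations}\label{SecOptimal}

We first treat finite sets. In that case $\HH=\HS_X=\Mult(\HH)$, and all spaces are finite dimensional.

\begin{lemma}\label{finite}
Let $X$ be finite, and let $f\in\HB\setminus\{0\}$ with $\gamma(f)<\infty$. Then $f=\varphi h$, where $\varphi$ is a contractive multiplier from $\HH$ to $\HB$, $h$ is free outer with $h(z_0)>0$, and
\[
P_h=P_{g_1}+\dots+P_{g_n}
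\]
for some $g_1,\dots,g_n$ in $E=\{g\in\HH:\|\varphi g\|_\HB=\|g\|\}$. Moreover, $\|h\|=\gamma(f)$.
\end{lemma}

\begin{proof}
Consider all factorizations $f=\varphi h$ with $h\in\HH$ and $\varphi$ a contractive multiplier from $\HH$ to $\HB$. There is one with $h$ constant, because $f\HH\subseteq\HB$. By compactness there is one that minimizes $\|h\|$. Moving the subinner factor of $h$ into $\varphi$, we may assume that $h$ is free outer with $h(z_0)>0$. After scaling $f$ we may also assume that $\|h\|=1$. By minimality $\|M_\varphi\|=1$, so the set $E_1$ of unit vectors in $E$ is non-empty and compact.

We claim that $P_h$ lies in the convex hull of $\{P_g:g\in E_1\}$. This hull is compact, and all the functionals involved take the value $1$ at the constant $1$. So if the claim fails, there are $\psi\in\Mult(\HH)$ and $\delta>0$ with
\[
\Re P_h(\psi)<0\qquad\text{and}\qquad\Re P_g(\psi)>\delta\quad\text{for all }g\in E_1 .
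\]
As $t\to0^+$, we have uniformly over unit vectors $g$ that
\[
\|e^{t\psi}g\|^2=1+2t\Re P_g(\psi)+O(t^2).
\]
On the set of unit vectors with $\Re P_g(\psi)>\delta$, this gives $\|e^{t\psi}g\|\ge1\ge\|\varphi g\|_\HB$ for all small $t$. The remaining unit vectors form a compact set disjoint from $E_1$, on which $\|\varphi g\|_\HB$ is bounded away from $1$. Hence $\|\varphi g\|_\HB\le\|e^{t\psi}g\|$ for all $g\in\HH$ once $t$ is small. Then $\varphi e^{-t\psi}$ is a contractive multiplier, $f=(\varphi e^{-t\psi})(e^{t\psi}h)$, and $\|e^{t\psi}h\|<1$. This contradicts minimality and proves the claim.

Since $E$ is stable under scalar multiplication, we obtain $g_1,\dots,g_n$ as stated. By (F4), $g_j=\psi_jh$ for a contractive column $(\psi_1,\dots,\psi_n)$. Therefore
\[
\|h\|^2=\sum_j\|g_j\|^2=\sum_j\|\varphi g_j\|_\HB^2=\sum_j\|\psi_jf\|_\HB^2\le\gamma(f)^2 .
\]
The reverse inequality is \eqref{lower}.
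\end{proof}

The next lemma is the only place where we use the Hilbert space structure of the target. The device of maximizing one entry of a positive matrix to produce an outer factor is familiar from Fej\'er-Riesz theory; see for instance \cite{DW}.

\begin{lemma}\label{rankone}
In Lemma \ref{finite}, suppose that $\HB=\HK$ is a Hilbert space and that $\Mult(\HH)\subseteq\Mult(\HK)$ contractively. Then $\|h\|=\|f\|_\HK$.
\end{lemma}

\begin{proof}
Now $E=\ker(I-M_\varphi^*M_\varphi)$ is a linear subspace. It contains the free outer factor of each of its non-zero elements. Indeed, if $g\in E$ has the subinner/free outer factorization $g=\psi g_0$, then
\[
\|g_0\|=\|g\|=\|\psi\varphi g_0\|_\HK\le\|\varphi g_0\|_\HK\le\|g_0\| .
\]

Write $g\otimes g$ for the operator $e\mapsto\la e,g\ra g$. Let $\mathcal T$ be the set of positive operators $S$ on $\HH$ with range in $E$ such that $\tr(M_\psi S)=P_h(\psi)$ for all $\psi\in\Mult(\HH)$. This set is compact, and it contains $\sum_jg_j\otimes g_j$. Choose $S\in\mathcal T$ so that $\la S1,1\ra$ is maximal.

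Suppose that $S$ has rank at least $2$. Then its range contains a non-zero $g$ with $g(z_0)=0$, and after scaling $g$ we have $S\ge g\otimes g$. Let $g_0\in E$ be the free outer factor of $g$. Since $P_{g_0}=P_g$, the operator
\[
S'=S-g\otimes g+g_0\otimes g_0
\]
belongs to $\mathcal T$. But $\la S'1,1\ra=\la S1,1\ra+g_0(z_0)^2>\la S1,1\ra$, a contradiction.

Hence $S=g\otimes g$ for some $g\in E$ with $P_g=P_h$. By Theorem A, $h$ is the free outer factor of $g$. So $h\in E$, which means that $\|f\|_\HK=\|h\|$.
\end{proof}

Now let $X$ be arbitrary. For a finite set $Z\subseteq X$ containing $z_0$, we give the restriction spaces $\HH|_Z$ and $\HB|_Z$ their quotient norms. Then $\HH|_Z$ is a normalized complete Pick space. The unit balls of $\HH$ and $\HB$ are pointwise compact by Tychonoff's theorem, so each element of $\HH|_Z$ or $\HB|_Z$ has an extension of the same norm.

\begin{lemma}\label{limit}
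Let $f\in\HB$ and $c\ge0$. Suppose that for every such $Z$ we have $f|_Z=\varphi_Zh_Z$, where $\|h_Z\|_{\HH|_Z}\le c$ and $\varphi_Z$ is a contractive multiplier from $\HH|_Z$ to $\HB|_Z$. Then $f=\varphi h$, where $\|h\|\le c$ and $\varphi$ is a contractive multiplier from $\HH$ to $\HB$.
\end{lemma}

\begin{proof}
Extend $h_Z$ to an element of $\HH$ of norm at most $c$, and extend $\varphi_Z=\varphi_Z\cdot1$ to an element of the unit ball of $\HB$. Order the sets $Z$ by inclusion. Along a subnet, $h_Z\to h$ and $\varphi_Z\to\varphi$ pointwise, with $\|h\|\le c$ and $f=\varphi h$. If $g\in\HH$, then $(\varphi_Zg)|_Z$ has an extension in $\HB$ of norm at most $\|g\|$. Along the subnet these extensions converge pointwise to $\varphi g$. Hence $\varphi g\in\HB$ and $\|\varphi g\|_\HB\le\|g\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}]
By the complete Pick property, every contractive column for $\HH|_Z$ extends to a contractive column for $\HH$; see \cite{AM}. Hence $\gamma(f|_Z)\le\gamma(f)$, where the left side is computed for $\HH|_Z$ and $\HB|_Z$. Lemma \ref{finite} now verifies the hypothesis of Lemma \ref{limit} with $c=\gamma(f)$, the case $f|_Z=0$ being trivial. So $f=\varphi h$ with $\varphi$ contractive and $\|h\|\le\gamma(f)$. Moving the subinner factor of $h$ into $\varphi$ and using \eqref{lower}, we obtain (i), (ii) and (iii).

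To prove uniqueness, assume that $\gamma(f)=1$. For each $n$ choose a contractive column $(\psi_{n,j})_j$ and functionals $\lambda_{n,j}\in\HB^*$ such that
\[
\sum_j\|\lambda_{n,j}\|^2\le1\qquad\text{and}\qquad\sum_j\lambda_{n,j}(\psi_{n,j}f)\to1\quad\text{as }n\to\infty .
\]
These choices depend only on $f$. Let $f=\varphi h$ be any factorization satisfying (i), (ii) and (iii). By the Cauchy-Schwarz inequality, the functional $g\mapsto\sum_j\lambda_{n,j}(\varphi\psi_{n,j}g)$ on $\HH$ has norm at most $1$. Let $e_n\in\HH$ represent it. Then $\la h,e_n\ra\to1=\|h\|^2$, and so $e_n\to h$ in norm. Thus for every $\chi\in\Mult(\HH)$,
\[
P_h(\chi)=\lim_n\la\chi h,e_n\ra=\lim_n\sum_j\lambda_{n,j}(\chi\psi_{n,j}f).
\]
The right side does not depend on the factorization. By Theorem A it determines $h$, and then $\varphi=f/h$ is determined as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hilbert}]
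Assume (a), and let $f\in\HK$. Contractive multipliers of $\HH|_Z$ extend to contractive multipliers of $\HH$, so $\Mult(\HH|_Z)\subseteq\Mult(\HK|_Z)$ contractively. Since $\HH|_Z$ is finite dimensional, $f|_Z$ is a bounded multiplier from $\HH|_Z$ to $\HK|_Z$, and hence $\gamma(f|_Z)<\infty$. By Lemmas \ref{finite} and \ref{rankone}, the hypothesis of Lemma \ref{limit} holds with $c=\|f\|_\HK$. Then \eqref{lower} gives $\gamma(f)\le\|f\|_\HK$, which proves (b).

The implication (b)$\Rightarrow$(c) is Theorem \ref{optimal}. If (c) holds, then $\|\psi f\|_\HK=\|\varphi\psi h\|_\HK\le\|M_\psi\|\|f\|_\HK$ for all $\psi\in\Mult(\HH)$, which is (a). The formula for $V_h$ follows from \eqref{samestate}.
\end{proof}

\section{The Hardy and Drury-Arveson spaces}\label{SecExamples}

Our first example is a restriction of $H^2$ to a Blaschke sequence. For such spaces, the weak*-density of $\HS_X$ was obtained in \cite[Theorem 1.14]{AHMR}.

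\begin{proof}[Proof of Theorem \ref{density}(b)]
For $n\ge1$ let $r_n=1-2^{-n}$, $N_n=2^{4^n}$, and
\[
B_n(z)=\frac{z^{N_n}-r_n}{1-r_nz^{N_n}} .
\]
Let $X$ consist of $0$ and the zeros of all the $B_n$. These zeros are distinct, they accumulate at every point of the unit circle, and they form a Blaschke sequence because $\sum_n\log(1/r_n)<\infty$. Let $B$ be the Blaschke product with simple zeros at $X$, let $K_B=H^2\ominus BH^2$, and let $\HH=H^2|_X$. Each element of $\HS_X$ is the restriction of a rational function $\xi\in K_B$ that is continuous on the closed disc. Hence
\[
\|\xi\|_{H^\infty}=\sup_X|\xi|\le\|\xi\|_{\Mult(\HH)} .
\]

Suppose that every multiplier of $\HH$ is the weak*-limit of a sequence in $\HS_X$, and let $\psi\in H^\infty$. A sequence converging to $\psi|_X$ is bounded in $\Mult(\HH)$, hence in $H^\infty$. It therefore has a weak* cluster point in $K_B\cap H^\infty$ that agrees with $\psi$ on $X$. This cluster point must be the projection $\psi-BT_{\overline B}\psi$ of $\psi$ onto $K_B$, where $T_{\overline B}$ denotes the Toeplitz operator. Thus $T_{\overline B}$ maps $H^\infty$ into itself, and it does so boundedly by the closed graph theorem. Since $T_{\overline{B_n}}\psi=T_{\overline B}(\psi B/B_n)$, the operators $T_{\overline{B_n}}$ are uniformly bounded on $H^\infty$.

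Write $N=N_n$ and $r=r_n$, and consider Fej\'er's polynomials
\[
\psi_n(z)=z^N\sum_{j=1}^{N-1}\frac{z^j-z^{-j}}j .
\]
They are bounded in $H^\infty$, because the partial sums of $\sum_j(\sin j\theta)/j$ are uniformly bounded. On the circle we have $\overline{B_n}=-r+(1-r^2)\sum_{l\ge1}r^{l-1}\overline z^{\,lN}$, and so
\[
T_{\overline{B_n}}\psi_n=-r\psi_n+(1-r^2)\sum_{j=1}^{N-1}\frac{z^j}j .
\]
At $z=1$ this is at least $(1-r^2)\log N\ge2^n\log2$, a contradiction.
\end{proof}

\begin{example}\label{DAexample}
Let $\HH=H^2_2$. There is a Hilbert function space $\HK$ on $\B_2$ such that $\Mult(\HH)\subseteq\Mult(\HK)$ contractively, but no equivalent Hilbert space norm on $\HK$ has a kernel $\ell$ for which $\ell/k$ is positive definite.
\end{example}

\begin{proof}
Unmarked norms and adjoints refer to $H^2_2$. For $j\ge1$ let $n_j=16^j$ and $b_j=(z_1z_2)^{n_j}/\|(z_1z_2)^{n_j}\|$. For $g=\sum\hat g(\alpha)z^\alpha$ holomorphic on $\B_2$, set
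\[
\nu_j(g)^2=\sum_\alpha|\hat g(\alpha)|^2\|M_{z^\alpha}^*b_j\|^2 .
\]
Only the terms with $|\alpha|\le2n_j$ contribute. The vectors $M_{z^\alpha}^*b_j$ are pairwise orthogonal. Hence if $g$ is a multiplier, then $\nu_j(g)=\|M_{\tilde g}^*b_j\|$, where $\tilde g(z)=\overline{g(\overline z)}$ has the same multiplier norm as $g$. Replacing a general $g$ by its Taylor polynomial of degree $2n_j$, we conclude that $\nu_j(\psi g)\le\|M_\psi\|\nu_j(g)$ for every multiplier $\psi$.

Let $\HK$ consist of the functions $g$ in the Hardy space $H^2(\partial\B_2)$ for which
\[
\|g\|_\HK^2=\|g\|^2_{H^2(\partial\B_2)}+\sum_{j\ge1}2^{-j}\nu_j(g)^2<\infty .
\]
This is a weighted $\ell^2$-space of Taylor coefficients that is contractively contained in $H^2(\partial\B_2)$, so it is a Hilbert function space. Since $\|\psi\|_\infty\le\|M_\psi\|$, the algebra $\Mult(\HH)$ acts contractively on it.

Fix $j$, put $n=n_j$, and let $e_i=\binom ni^{1/2}z_1^iz_2^{n-i}$ for $0\le i\le n$. Then $\sum_ie_i(z)\overline{e_i(w)}=\la z,w\ra^n$, and $(1-\la z,w\ra^n)k_w(z)$ is positive definite. So the row $(e_0,\dots,e_n)$ is a contractive multiplier of $H^2_2$, and of every space whose kernel $\ell$ has $\ell/k$ positive definite. In particular $\sum_i\nu_l(e_i)^2\le1$ for every $l$. Also $\sum_i|e_i|^2=1$ on the sphere, and therefore $\sum_i\|e_i\|_\HK^2\le2$.

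On the other hand, $\sum_ie_ie_{n-i}=2^n(z_1z_2)^n$ and $\nu_j((z_1z_2)^n)^2=\|(z_1z_2)^n\|^2=\binom{2n}n^{-1}$. Hence
\[
\Big\|\sum_ie_ie_{n-i}\Big\|_\HK^2\ge2^{-j}4^n\binom{2n}n^{-1}\ge2^{-j}\sqrt n=2^j .
\]
The norms of these rows on $\HK$ are thus unbounded as $j\to\infty$, so no equivalent norm makes all of them contractive.
\end{proof}

\end{document}
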